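\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\lap}{\Delta}
\newcommand{\oh}{\tfrac12}
\newcommand{\lop}{\mathcal{L}}
\DeclareMathOperator{\Rm}{Rm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof that Ricci flow recovers from pinched discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carson proved that Ricci flow can be started from certain doubly warped
products which have the topology of the cone over $S^p\times S^q$ near a
singular point, and that a neighborhood of this point immediately becomes
$S^p\times D^{q+1}$. We give a short proof, based on the scalar maximum
principle. It uses neither matched asymptotics nor the Bryant soliton. The
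main observation is that Ricci flow preserves a joint bound on the slopes of
the two warping functions. Given this bound, two explicit barriers control
the whole singular region.
\end{abstract}
\maketitle

\subsection{The pinched disc}
Consider a region $D^{p+1}\times S^q$, with $q\ge2$, in which the sphere over
the center of the disc has shrunk to a point. The result is homeomorphic to
the cone over $S^p\times S^q$. Formal calculations in \cite{Car17} predict
that when Ricci flow forms such a singularity, the spheres $S^p$ and $S^q$ at
distance $s$ from the singular point have radii of order $s$ and
$s/\sqrt{|\log s|}$. The main theorem of \cite{Car17} says that Ricci flow can
be restarted from a metric of this shape. The singular point opens up into a
copy of $S^p$, so that the flow carries out a surgery. Our purpose is to give
a simpler proof of that theorem.

\subsection{Earlier work on forward evolutions}
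Angenent, Caputo, and Knopf \cite{ACK} constructed a flow out of a
rotationally symmetric neckpinch, and Carson \cite{Car14} treated degenerate
neckpinches. These papers and \cite{Car17} round off the singular point,
estimate the resulting smooth flows, and take a limit. We keep that outline.
In \cite{Car17} the estimates come from a formal solution with three regions,
the innermost of which is modeled on the Bryant soliton times $\real^p$. Upper
and lower barriers for two functions are built in each region and glued, and
the De Giorgi--Nash--Moser and Schauder theorems then bound the curvature. The
sequel \cite{Car18} allows many other profiles, under a scale-invariant
$C^{2,\eta}$ assumption, as well as perturbations without symmetry. It works
with two regions, and again uses the Bryant soliton and its first order
correction.

A second line of work concerns rotationally symmetric flows on $\real^n$
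without minimal hyperspheres. Oliynyk and Woolgar \cite{OW} bound the
curvature of such flows by applying the maximum principle to weighted
functions of the slope of the warping function; see \cite{GOW} for an
extension to List's flow. Our function $z$ below is of their type. Hsiao
\cite{Hsiao} uses a pseudolocality argument to flow out of rotationally
symmetric cone points. There the slope is bounded below near the singular
point, whereas here it tends to zero.

We use the notion of forward evolution in \cite{Car17}, which follows
Gianniotis and Schulze \cite{GS}.

\begin{definition}\label{def}
Let $(M,g_{init})$ be an incomplete Riemannian manifold. A Ricci flow
$(M,g(t))_{t\in[0,T)}$ with $g(0)=g_{init}$ is a smooth complete Ricci flow
emerging from $(M,g_{init})$ if
\begin{itemize}
\item for $t\in(0,T)$ the metric completions $(\bar M,\bar g(t))$ of
$(M,g(t))$ are smooth Riemannian manifolds and form a Ricci flow, and
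\item as $t\searrow0$ they converge to the metric completion of
$(M,g_{init})$ in the Gromov--Hausdorff sense (pointed, if the spaces are
noncompact).
\end{itemize}
\end{definition}

\subsection{Precise statements}
Throughout, $q\ge2$ and $p\geq 0$.

\begin{theorem}[Carson \cite{Car17}]\label{main}
Assume the following.
\begin{enumerate}
\item $M=(0,L)\times S^p\times S^q$ with $0<L\le\infty$, and
\[
g_{init}=ds^2+\psi_{init}(s)^2g_{S^p}+\phi_{init}(s)^2g_{S^q},
\]
where $g_{S^p}$ and $g_{S^q}$ are the unit round metrics.
\item\label{h:grad} $|\phi_{init}'|\le1$ and $|\psi_{init}'|\le1$.
\item\label{h:curv} For all $s_1>0$ and $i\ge0$, $|\nabla^i\Rm|$ is bounded
on $\{s>s_1\}$.
\item\label{h:inc} $\phi_{init}$ is increasing near $s=0$.
\item\label{h:asy} There is $k>0$ such that, as $s\searrow0$,
\[
\psi_{init}=(1+o(1))s,\qquad
\phi_{init}=\frac{(k+o(1))s}{\sqrt{|\log s|}},\qquad
\phi_{init}'=\frac{k+o(1)}{\sqrt{|\log s|}}.
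\]
\end{enumerate}
Then a smooth complete Ricci flow $(M,g(t))_{t\in[0,T)}$ emerges from
$(M,g_{init})$. For $t>0$ and $0<s_*<L$, the completion of $\{s<s_*\}$ with
respect to $g(t)$ is $S^p\times D^{q+1}$. Items \ref{h:grad}--\ref{h:inc}
hold for every $g(t)$.
\end{theorem}

As in \cite{Car17}, where smoothing $g_{init}$ near $s=0$ produces a smooth
complete metric, it is understood that $s=0$ is the only singular end. Thus if
$L<\infty$, the metric closes up smoothly at $s=L$. In that case we add the
sphere at $s=L$ to $M$, which does not affect completions. If $p=0$ we work on
one component of $M$, and every term, factor, or condition below which
involves $\psi$ or its derivatives is to be omitted.

The paper \cite{Car17} also gives asymptotic expansions of the flow. They are
not part of Theorem \ref{main} and we do not reprove them. Our estimates do
give $|\Rm|\le C|\log t|/t$, which is the rate in those expansions; see the
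remark after Lemma \ref{uniform}.

\subsection{Description of the proof}
Write $a=\phi_s$ and $b=\psi_s$ for the slopes. There are four estimates.
First, the inequality $a^2+\oh b^2\le1$ is preserved (Lemma \ref{gradient}).
It forces $b$ to be small where $a$ is near $1$, and this makes the coupling
between the two spheres a lower order term. Second, near the singular point
\[
\psi^2>8p^2(\phi^2+t)
\qquad\text{and}\qquad
\frac{1-a^2}{a^2\phi^2}\le(\phi^2+t)^{-9/8}
\]
are preserved (Lemma \ref{barriers}). These bound the curvatures tangent to
each sphere. The exponent $9/8$ is deliberately not sharp, and the room this
leaves is why no matching is needed. Third, those curvatures control the
whole curvature tensor (Lemma \ref{regularity}). Fourth, the distance to the
tip cannot grow quickly (Lemma \ref{distance}). This identifies the completion
of the limit and gives the Gromov--Hausdorff convergence.

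Section \ref{s:warped} contains the equations and the gradient bound. Section
\ref{s:exist} proves the theorem, except for the verification of the barriers,
which is in Section \ref{s:barriers}.

\section{Warped Products}\label{s:warped}

\subsection{Ricci flow on doubly warped products}
We consider metrics
\begin{equation}\label{form}
g=ds^2+\psi^2g_{S^p}+\phi^2g_{S^q},
\end{equation}
where $\phi$, $\psi$, and the arclength $s$ from the left end are functions of
$t$ and of a coordinate $x>0$. Time derivatives are always taken at fixed $x$.
Put $a=\phi_s$ and $b=\psi_s$. The curvature operator is diagonal, with
sectional curvatures
\[
K_\phi=-\frac{a_s}{\phi},\quad K_\psi=-\frac{b_s}{\psi},\quad
J=-\frac{ab}{\phi\psi},\quad
L_\phi=\frac{1-a^2}{\phi^2},\quad L_\psi=\frac{1-b^2}{\psi^2}.
\]
(The last occurs only if $p\ge2$.) On functions of $x$ the Laplacian is
$\lap=\partial_s^2+(qa/\phi+pb/\psi)\partial_s$. With $\Box=\partial_t-\lap$,
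Ricci flow is the system
\begin{equation}\label{flow}
\Box\log\phi=-\frac{q-1}{\phi^2},\qquad
\Box\log\psi=-\frac{p-1}{\psi^2},\qquad
\partial_t\,ds=-(qK_\phi+pK_\psi)\,ds.
\end{equation}
The last equation gives $[\partial_t,\partial_s]=(qK_\phi+pK_\psi)\partial_s$,
and hence
\begin{equation}\label{commute}
\Box f_s=(\Box f)_s-\Big(q\frac{a^2}{\phi^2}+p\frac{b^2}{\psi^2}\Big)f_s
\end{equation}
for any $f(x,t)$. From \eqref{flow} and \eqref{commute},
\begin{equation}\label{evo_a}
\Box\phi=-\frac{q-1+a^2}{\phi},\qquad
\Box a=-\frac{2a}{\phi}a_s
+\Big((q-1)\frac{1-a^2}{\phi^2}-p\frac{b^2}{\psi^2}\Big)a.
\end{equation}
The same equations hold with $(\phi,a,q)$ and $(\psi,b,p)$ exchanged.

\subsection{Boundary conditions and standard facts}
The metric \eqref{form} closes up smoothly to $S^p\times D^{q+1}$ at $s=0$
exactly when
\begin{equation}\label{parity}
\begin{gathered}
\phi\text{ extends to a smooth odd function of $s$, with }\phi_s(0)=1,\\
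\psi\text{ extends to a smooth even function of $s$, with }\psi(0)>0;
\end{gathered}
\end{equation}
see \cite[\S1.4]{Pet}. We then call $\{s=0\}\cong S^p$ the \emph{tip}. Smooth
even functions of $s$ are smooth across the tip. A \emph{closed flow} will
mean a smooth Ricci flow of the form \eqref{form} on a closed manifold, with a
tip at $x=0$ and one of the two spheres collapsing at the other end.

We use three standard facts about Ricci flow. All constants may depend on the
dimension.
\begin{enumerate}
\item[(R1)] A metric on a closed manifold has a unique maximal Ricci flow. If
its existence time is finite, its curvature is unbounded. Wherever $\Rm\ne0$,
we have $\Box|\Rm|\le C|\Rm|^2$. See \cite{Ham82}.
\item[(R2)] (Shi's local estimates \cite[\S14.4]{Chow}.) Let $U$ be a
relatively compact $g(0)$-ball of radius $r$, and suppose $|\Rm|\le K$ on
$U\times[0,t]$, where $0<t\le1$. Then $|\nabla^i\Rm|\le C(i,K,r)t^{-i/2}$ at
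the center of $U$ at time $t$. The factor $t^{-i/2}$ may be dropped if $C$
also depends on bounds for $|\nabla^l\Rm|$, $l\le i$, on $U$ at time $0$.
\item[(R3)] Suppose $|\nabla^i\Rm|\le C_i$ on $U\times I$ for all $i\geq 0$,
where $U$ is open and $I\subset[0,1]$ is an interval, and let $t_0\in I$.
Then on $U\times I$ the metrics $g(t)$ are uniformly equivalent to $g(t_0)$,
and each $\partial_t^l\nabla_{g(t_0)}^ig(t)$ is bounded. The bounds depend
only on the order of the derivative and on the sequence $(C_i)$. See
\cite[Lemma 2.4 and its proof]{Ham95}.
\end{enumerate}
The metrics \eqref{form} are precisely those invariant under
$O(p+1)\times O(q+1)$, so the uniqueness in (R1) shows that their form is
preserved.

\subsection{The gradient bound}
The cases $(\alpha,\beta)=(1,0)$ and $(0,1)$ of the next lemma are the known
gradient bounds of \cite{AK,Car17}. We will also need
$(\alpha,\beta)=(1,1/\sqrt2)$. The parabolic boundary of
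$\Omega\times[0,t_1]$ is $(\Omega\times\{0\})\cup(\partial\Omega\times[0,t_1])$,
where points of the tip count as interior points.

\begin{lemma}\label{gradient}
Consider a closed flow on $[0,t_1]$, and let $\Omega$ be the whole manifold or
a set $\{x\le x_*\}$. Let $\alpha,\beta\in[0,1]$ and
$E=\alpha^2a^2+\beta^2b^2$. If $E\le1$ on the parabolic boundary of
$\Omega\times[0,t_1]$, then $E\le1$ on $\Omega\times[0,t_1]$.
\end{lemma}

\begin{proof}
Otherwise, for small $\epsilon>0$ the maximum of $E-\epsilon t$ exceeds $1$.
Where a sphere collapses, $(a^2,b^2)$ is $(1,0)$ or $(0,1)$, so $E\le1$ there.
Thus at the maximum $\phi,\psi>0$, $E>1$, $E_s=0$, and $\Box E>0$. By
\eqref{evo_a},
\begin{align*}
\oh\Box E={}&-\alpha^2a_s^2-\beta^2b_s^2
-\frac{2\alpha^2a^2a_s}{\phi}-\frac{2\beta^2b^2b_s}{\psi}\\
&+\frac{a^2}{\phi^2}\big[(q-1)\alpha^2(1-a^2)-q\beta^2b^2\big]
+\frac{b^2}{\psi^2}\big[(p-1)\beta^2(1-b^2)-p\alpha^2a^2\big].
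\end{align*}
Put $Q=a^2b^2(\beta^2/\phi^2+\alpha^2/\psi^2)$. Since $E>1$, we have
$\alpha^2(1-a^2)\le\beta^2b^2$ and $\beta^2(1-b^2)\le\alpha^2a^2$. So the
second line is at most $-Q$. Since $E_s=0$, we have
$(\alpha a_s,\beta b_s)=\lambda(-\beta b,\alpha a)$ for some
$\lambda\in\real$. So the first line is
\[
-\lambda^2E+2\lambda ab\Big(\alpha a\frac\beta\phi-\beta b\frac\alpha\psi\Big)
\le\frac{a^2b^2}{E}\Big(\alpha a\frac\beta\phi-\beta b\frac\alpha\psi\Big)^2
\le Q,
\]
by Cauchy--Schwarz. Hence $\Box E\le0$, a contradiction.
\end{proof}

\section{Existence}\label{s:exist}

\subsection{The barriers}
Define
\[
y=\phi^2+t,\qquad z=\frac{1-a^2}{a^2\phi^2}.
\]
By \eqref{parity}, $z$ is smooth wherever $a>0$, including at the tip. The
following lemma is proved in Section \ref{s:barriers}.

\begin{lemma}\label{barriers}
Consider a closed flow on $[0,t_1]$ and a set
$N=\{x\le x_*\}\cong S^p\times D^{q+1}$. Suppose that
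\begin{equation}\label{trap}
a^2+\oh b^2\le1,\qquad \psi^2>8p^2y,\qquad a>0
\end{equation}
on the parabolic boundary $\Gamma$ of $N\times[0,t_1]$. Then \eqref{trap}
holds on $N\times[0,t_1]$, and so does $y^mz\le\max_\Gamma y^mz$ for every
$m\in(1,9/8]$.
\end{lemma}

\subsection{Regularity}
The functions
\[
G=\frac{1-a}{\phi},\qquad H=\frac b\psi
\]
are primitives of the radial curvatures, up to sign and lower order terms:
\begin{equation}\label{primitive}
K_\phi=G_s+\frac{aG}{\phi},\qquad K_\psi=-H_s-H^2.
\end{equation}
The gradient terms in $\Box(G^2+H^2)$ can therefore absorb the reaction term
in $\Box|\Rm|$. This is an instance of Bernstein's method; compare the use of
the curvature potential in \cite{Ham88}. For other second order estimates on
multiply warped products, see \cite{IKMS}. Put
\[
\Lambda=\frac{1-a}{\phi^2}+\frac1{\psi^2}.
\]
Near the tip $G$ and $H$ are smooth odd functions of $s$, so $G^2$, $H^2$, and
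$\Lambda$ are smooth there.

\begin{lemma}\label{regularity}
There are $\kappa,C_0>0$, depending only on $p$ and $q$, with the following
property. For a closed flow with $|a|,|b|\le1$, let
\[
F=|\Rm|+\kappa(G^2+H^2)
\]
on the complement of the right end. Then $|\Rm|\le F\le|\Rm|+3\kappa\Lambda$.
Wherever $F>C_0\Lambda$, the function $F$ is smooth and $\Box F\le-F^2$.
\end{lemma}

\begin{proof}
The quantities $G/\phi$, $H^2$, $L_\psi$ lie in $[0,\Lambda]$, and $G^2$,
$L_\phi$ lie in $[0,2\Lambda]$. This gives the first claim.

By \eqref{evo_a}, $\Box\phi^{-1}=(q-1-a^2)\phi^{-3}$. In
$\Box G=(1-a)\Box\phi^{-1}-\phi^{-1}\Box a-2aa_s\phi^{-2}$ the terms
containing $a_s$ cancel, which leaves
\[
G\,\Box G=\frac G\phi\Big((q-1-a^2)\frac G\phi-(q-1)aL_\phi+paH^2\Big)
\le C\Lambda^2.
\]
Applying \eqref{commute} to $\log\psi$ gives
\[
H\,\Box H=\Big(\frac{2(p-1)}{\psi^2}-q\frac{a^2}{\phi^2}-pH^2\Big)H^2
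\le-qJ^2+C\Lambda^2.
\]
Using \eqref{primitive} and the list of sectional curvatures, we find
$c=c(p,q)>0$ with
\[
\Box(G^2+H^2)\le-2G_s^2-2H_s^2-2qJ^2+C\Lambda^2\le-c|\Rm|^2+C'\Lambda^2.
\]
By continuity this also holds at the tip. By (R1) we can fix $\kappa$ so that
$\Box F\le-8|\Rm|^2+C''\Lambda^2$ wherever $\Rm\ne0$. Take $C_0\ge6\kappa$
with $C_0^2\ge C''$. If $F>C_0\Lambda$, then $|\Rm|\ge F/2>0$, and so
$\Box F\le-2F^2+F^2$.
\end{proof}

\subsection{Mollified flows}
From now on $x$ is the arclength coordinate of $g_{init}$. By item
\ref{h:asy} of Theorem \ref{main}, we can fix $x_*<\min(1,L)$ so that
\begin{equation}\label{xstar}
\phi_{init}^{1/8}<\phi_{init}'<1/\sqrt2,\qquad
\psi_{init}^2>8p^2\phi_{init}^2\qquad\text{on }(0,x_*].
\end{equation}
Note also that $\phi_{init},\psi_{init}\le x$. Let $N=\{x\le x_*\}$. For each
integer $j\ge1$ we modify $g_{init}$ to a metric $g_j$ on a closed manifold.

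\emph{The left end.} Let $\delta_j=x_*/(4j)$. Choose a smooth function $a_j$
with $\phi_{init}'\le a_j\le1$, equal to $1$ near $0$ and to $\phi_{init}'$
for $x\ge\delta_j$. Choose a smooth convex function $\sigma_j$, equal to
$2\delta_j$ for $x\le\delta_j$ and to $x$ for $x\ge3\delta_j$. Then
$0\le\sigma_j'\le1$ and $x\le\sigma_j\le x_*$ on $(0,x_*]$. On $N$ put
\[
g_j=\Big(\frac{\phi_{init}'}{a_j}\Big)^2dx^2
+(\psi_{init}\circ\sigma_j)^2g_{S^p}+\phi_{init}^2g_{S^q}.
\]
Near $x=0$ this is the product of a round $S^p$ and a flat punctured disc with
radial coordinate $\phi_{init}$, and we fill in the tip. The slopes of $g_j$
are $a=a_j$ and $b=\sigma_j'\cdot\psi_{init}'\circ\sigma_j$, and its arclength
satisfies $s\le x$. We have $b=0$ for $x\le\delta_j$, while $a^2<\oh$ and
$|b|\leq 1$ for $\delta_j\le x\le x_*$. Together with \eqref{xstar} and the
monotonicity of $\phi_{init}$, this shows that
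\begin{equation}\label{initial}
\text{\eqref{trap} and $y^{9/8}z<1$ hold on $N$ at $t=0$.}
\end{equation}

\emph{The right end.} If $L<\infty$ there is nothing to do. Suppose
$L=\infty$. The function $h=\phi_{init}'/\phi_{init}$ solves the Riccati
equation $h'=-h^2-K_\phi$, with $K_\phi$ bounded on $[\oh,\infty)$. So $h$ is
bounded on $[1,\infty)$, since otherwise it would blow up within distance
$\oh$. The same holds for $\psi_{init}'/\psi_{init}$, and
$\phi_{init}^{-2}=L_\phi+h^2$ is bounded there too. Choose a smooth $\theta_j$
with $0\le\theta_j'\le1$ and $|\theta_j''|\le2$, equal to $x$ for $x\le j$ and
constant for $x\ge j+1$. On $\{x\ge j\}$ use the warping functions
$\phi_{init}\circ\theta_j$ and $\psi_{init}\circ\theta_j$. Beyond $x=j+1$ keep
$\psi$ constant, and close off the $S^q$ factor by a fixed smooth cap with
concave profile, scaled to the radius $\phi_{init}(\theta_j(j+1))$. By the
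bounds just given, all five curvatures on $\{x\ge j\}$ are bounded
independently of $j$.

Thus each $g_j$ has $|a|,|b|\le1$. For each $\delta>0$ the curvature of $g_j$
on $\{x\ge\delta\}$ is bounded independently of $j$, and on each compact
subset of $M$ we have $g_j=g_{init}$ for large $j$. Let $g_j(t)$,
$0\le t<T_j$, be the maximal closed flow starting at $g_j$. By Lemma
\ref{gradient}, it satisfies $|a|,|b|\le1$ everywhere. We usually omit the
index $j$, and \emph{all constants below are independent of $j$}.

\subsection{Outer control}

\begin{lemma}\label{outer}
For each $\delta\in(0,x_*]$ there are $\tau(\delta),C(\delta)>0$ such that
$|\Rm|\le C(\delta)$ on $\{x\ge\delta\}$ for $t<\min(\tau(\delta),T_j)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$. Let
$\rho=\phi_{init}(\delta)/4$. Choose a smooth $\chi:\real\to[0,1]$ which is $0$
on $(-\infty,\rho]$ and $1$ on $[2\rho,\infty)$, and put
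$\eta=\chi(\phi)\chi(\psi)$. On the support of $\eta$ we have
$\Lambda+|\nabla\eta|+|\Box\eta|\le C$, by \eqref{evo_a} and $|a|,|b|\le1$. At
$t=0$ the support lies in $\{x\ge\rho\}$, so $\eta^2F\le C$ initially.

Consider a positive maximum of $\eta^2F$ over $0\le t\le t_1$, where
$t_1<T_j$, and suppose it occurs at a positive time. There either
$F\le C_0\Lambda$, or Lemma \ref{regularity} and
$\eta\nabla F=-2F\nabla\eta$ give
\[
0\le\Box(\eta^2F)\le-\eta^2F^2+(2\eta\,\Box\eta+6|\nabla\eta|^2)F.
\]
In both cases $\eta^2F\le C$. Hence $|\Rm|\le C$ wherever
$\phi,\psi\ge2\rho$.

At $x=\delta$ we initially have $\phi,\psi\ge4\rho$. Since
$|\partial_t\log\phi|+|\partial_t\log\psi|\le C|\Rm|$, both stay above $2\rho$
there for a definite time. During that time $|\Rm|\le C$ on the parabolic
boundary of $\{x\ge\delta\}$. By $\Box|\Rm|\le C|\Rm|^2$ and the maximum
principle, twice this bound holds on $\{x\ge\delta\}$ for a definite time.
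\end{proof}

\subsection{Uniform bounds on curvature and distance}

\begin{lemma}\label{uniform}
There is $T\in(0,1]$ such that $T_j>T$ for all $j$, and for $0<t\le T$:
\begin{enumerate}
\item[(i)] \eqref{trap} and $z\le y^{-9/8}$ hold on $N$;
\item[(ii)] $|\Rm|\le Ct^{-9/8}$ everywhere;
\item[(iii)] $|\Rm|\le C(\delta)$ on $\{x\ge\delta\}$, for each $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the $g_j$ equal $g_{init}$ on a fixed neighborhood of $\{x=x_*\}$. By
Lemma \ref{outer} with $\delta=x_*/2$, (R2), and (R3), the time derivatives of
$\phi$, $\psi$, and $a$ at $x=x_*$ are bounded for a definite time. The strict
inequalities
\[
0<a<1/\sqrt2,\qquad \psi^2>8p^2y,\qquad y^{9/8}z<1
\]
hold at $(x_*,0)$. So there is a positive $T<\min(1,\tau(x_*/2))$ such that
they hold at $x=x_*$ whenever $t\le T$ and $t<T_j$. With $|b|\le1$,
\eqref{initial}, and Lemma \ref{barriers}, this proves (i) for those times.

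Since $0<a\le1$ on $N$, we get $\Lambda\le z+1/t\le Bt^{-m}$ there, with $B=2$
and $m=9/8$. Consider a positive maximum of $t^mF$ on $N\times[0,t_1]$, where
$t_1\le T$ and $t_1<T_j$. If it lies on $\{x=x_*\}$, then
$F\le C+3\kappa\Lambda$ there by Lemma \ref{outer}. If not, then either
$F\le C_0\Lambda$, or
\[
0\le\Box(t^mF)\le mt^{m-1}F-t^mF^2
\]
and so $F\le m/t$. In every case $t^mF\le CB$. Lemma \ref{outer} bounds the
curvature outside $N$, so (ii) holds while the flow exists. Therefore $T_j>T$
by (R1). Finally, (iii) follows from Lemma \ref{outer} for $t<\tau(\delta)$
and from (ii) afterwards.
\end{proof}

\begin{remark}
The bound (ii) can be improved, although Theorem \ref{main} does not need
this. Take $m=1+\epsilon$ with $0<\epsilon\le1/8$. On $N$ at $t=0$, item
\ref{h:asy} gives $y^mz\le Cx^{2\epsilon}|\log x|\le C/\epsilon$. At $x=x_*$
we have $y^mz\le y^{\epsilon-1/8}\le C$. By Lemma \ref{barriers}, the argument
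above applies with $B=C/\epsilon$, and gives
$|\Rm|\le C\epsilon^{-1}t^{-1-\epsilon}$ with $C$ independent of $\epsilon$.
The choice $\epsilon=1/|\log t|$ yields $|\Rm|\le C|\log t|/t$ for small $t$.
\end{remark}

We must still exclude that an open set of new points comes out of the
singularity, in which case the completion of $(M,g(t))$ would have a boundary.

\begin{lemma}\label{distance}
For $0<x\le x_*$ and $0\le t\le T$, the distance to the tip satisfies
$s(x,t)\le3x^{3/7}$.
\end{lemma}

\begin{proof}
Both $G$ and $H$ vanish at the tip, and $aG\ge0$ on $N$. So \eqref{flow} and
\eqref{primitive} give
\[
\partial_ts=-\int_0^s(qK_\phi+pK_\psi)\,ds\le-qG+pH+\int_0^spH^2\,ds.
\]
By \eqref{trap}, $pH^2\le1/(8y)$ and $b^2\le4(1-a)=4G\phi$. Since $\phi\le s$
and $y$ increases with $s$, the second inequality gives
\[
pH\le\frac{2p\sqrt{G\phi}}{\psi}\le G+\frac{p^2\phi}{\psi^2}
\le G+\frac18\int_0^s\frac{ds}{y}.
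\]
Therefore, for $t>0$,
\begin{equation}\label{speed}
\partial_ts\le\frac14\int_0^s\frac{ds}{\phi^2+t}\le\frac{s}{4t}.
\end{equation}
For small $t$ we estimate the integral differently. By Lemma
\ref{uniform}(i),
\begin{equation}\label{alower}
a^{-2}=1+\phi^2z\le2t^{-1/8}\qquad\text{on }N.
\end{equation}
Substituting $ds=d\phi/a$ in \eqref{speed}, we get
\[
\partial_ts\le\frac{\sqrt2}{4}\,t^{-1/16}\int_0^\infty\frac{d\phi}{\phi^2+t}
=\frac{\sqrt2\,\pi}{8}\,t^{-9/16}.
\]
Hence $s\le x+2t^{7/16}$, which is at most $3x$ up to the time
$t_0=x^{16/7}$. For $t_0\le t\le T$, \eqref{speed} gives
$s\le3x(t/t_0)^{1/4}\le3x^{3/7}$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{uniform}(iii), (R2), (R3), and the Arzel\`a--Ascoli theorem, a
subsequence of the $g_j(t)$ converges in $C^\infty_{loc}(M\times[0,T])$. The
limit $g(t)$ is a Ricci flow of the form \eqref{form} with $g(0)=g_{init}$. By
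Lemma \ref{uniform}(ii) and (R2),
\begin{equation}\label{shi}
|\nabla^i\Rm|\le C(i,t_1)\qquad\text{everywhere, for }0<t_1\le t\le T,
\end{equation}
for each $g_j(t)$ and hence for $g(t)$. The bounds $|a|,|b|\le1$, the positive
lower bound for $a$ in \eqref{alower}, Lemma \ref{uniform}(iii), and Lemma
\ref{distance} also pass to the limit. In particular, items
\ref{h:grad}--\ref{h:inc} hold for $g(t)$.

\emph{The completion at time $T$.} Let $s_j(x)$ and $s(x)$ be the lengths of
$(0,x]$ for $g_j(T)$ and $g(T)$. The lengths of $[x',x]$ converge for each
$x'>0$, and by Lemma \ref{distance} those of $(0,x']$ are uniformly small for
small $x'$. So $s_j(x)\to s(x)$. Fix $0<\ell<s(x_*)$. For large $j$, regard
the warping functions of $g_j(T)$ as odd and even functions of arclength on
$[-\ell,\ell]$. They are bounded in $C^1$, and they solve
\[
\phi_{ss}=-K_\phi\phi,\qquad\psi_{ss}=-K_\psi\psi.
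\]
The planes defining $K_\phi$ and $K_\psi$ are parallel along radial geodesics,
so \eqref{shi} bounds all $s$-derivatives of these coefficients. The warping
functions are therefore bounded in every $C^i$, and a subsequence converges
smoothly. Since $s_j\to s$, the limits agree on $(0,\ell]$ with the warping
functions of $g(T)$. They satisfy \eqref{parity}, because
$\psi^2\ge8p^2T$ by \eqref{trap}. Hence $g(T)$ extends smoothly to the
manifold $\bar M=M\cup S^p$ obtained by adding a tip. In $\bar M$, each set
$\{x\le s_*\}$ with $0<s_*<L$ is $S^p\times D^{q+1}$.

\emph{The completion at other times.} Let $t_1>0$. By \eqref{shi} and (R3), on
$M\times[t_1,T]$ the metrics $g(t)$ are uniformly equivalent to $g(T)$, and
all their space and time derivatives with respect to $g(T)$ are bounded. The
tip has codimension $q+1\ge3$. So in a chart of $\bar M$ around a point of the
tip, the coefficients of $g(t)$ and all their derivatives are Lipschitz, and
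they extend across the tip. This gives smooth metrics $\bar g(t)$ on $\bar M$
for $0<t\le T$, which solve Ricci flow by continuity. They are complete,
because the closure of $N$ is compact and outside $N$ they are uniformly
equivalent to $g_{init}$. Removing the tip does not change distances, so
$(\bar M,\bar g(t))$ is the completion of $(M,g(t))$.

\emph{The limit $t\searrow0$.} Let $d_t$ be the distance function of
$(M,g(t))$, and let $0<\delta\le x_*$. By Lemma \ref{uniform}(iii), lengths in
$\{x\ge\delta\}$ change by at most a factor $e^{C(\delta)t}$ between times $0$
and $t$. Two points of $\{x\le\delta\}$ can be joined by two radial segments
and a path in $\{x=\delta\}$. By Lemma \ref{distance}, at time $0$ and at time
$t$ their distance is at most
\[
D=6\delta^{3/7}+2\pi\delta e^{C(\delta)t}.
\]
Given any path, we can replace the part between its first and last points in
$\{x\le\delta\}$ by such a connection. This shows
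\[
d_t\le e^{C(\delta)t}d_0+D,\qquad d_0\le e^{C(\delta)t}d_t+D.
\]
Letting first $t\searrow0$ and then $\delta\searrow0$, we see that
$d_t\to d_0$ uniformly on bounded sets, and that $d_t$-balls of fixed center
and radius stay $d_0$-bounded. Since $M$ is dense in every completion, this is
the convergence required by Definition \ref{def}.
\end{proof}

\begin{remark}
Item \ref{h:asy} entered the proof of Theorem \ref{main} only through
\eqref{xstar} and the vanishing of both radii at $s=0$. So the theorem also
holds, for example, when $p\ge1$ and the metric near $s=0$ is a cone
$\phi_{init}=c_1s$, $\psi_{init}=c_2s$ with $0<\sqrt8\,p\,c_1<c_2\le1$.
\end{remark}

\section{Barriers}\label{s:barriers}
We prove Lemma \ref{barriers}. The inequality $a^2+\oh b^2\le1$ holds on
$N\times[0,t_1]$ by Lemma \ref{gradient}. By \eqref{evo_a} and $q\ge2$,
\begin{equation}\label{evo_y}
\Box y=1-2(q-1)-4a^2\le-1-4a^2,\qquad y_s^2\le4a^2y.
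\end{equation}

\subsection{The barrier for $\psi$}
By \eqref{evo_y}, $\Box\log y=\Box y/y+y_s^2/y^2\le-1/y$. Suppose there is a
first time at which $\psi^2=8p^2y$ at some point. This point is not on
$\Gamma$, so $y>0$ there and
\[
0\ge\Box\log\frac{\psi^2}{y}\ge\frac1y-\frac{2(p-1)}{\psi^2}
=\frac1y\Big(1-\frac{p-1}{4p^2}\Big)>0.
\]
This contradiction shows that $\psi^2>8p^2y$ on $N\times[0,t_1]$.

\subsection{The barrier for $z$}
We first work on an interval of times, starting at $0$, during which $a>0$ on
$N$. Let $\lop=\Box-(2a/\phi)\partial_s$. By \eqref{evo_a}, the function
$w=a^{-2}-1=\phi^2z$ satisfies
\[
\Box w=-\frac{2a}{\phi}w_s-2(q-1)z+\frac{2pb^2}{a^2\psi^2}-\frac{6a_s^2}{a^4}.
\]
On the other hand, the product rule gives
\[
\Box w=\phi^2\Box z-\big(2(q-1)+4a^2\big)z-4a\phi z_s,\qquad
\frac{2a}{\phi}w_s=4a^2z+2a\phi z_s.
\]
Combining these, and then using $b^2\le2(1-a^2)$ and $\psi^2>8p^2y$, we obtain
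\begin{equation}\label{sub}
\lop z=\frac{2pb^2}{a^2\phi^2\psi^2}-\frac{6K_\phi^2}{a^4}
\le\frac{4p}{\psi^2}z\le\frac{z}{2y}.
\end{equation}
By \eqref{evo_y}, $\lop y\le-1-8a^2$. So for $1<m\le9/8$ and $t>0$,
\begin{equation}\label{super}
\begin{split}
\lop y^{-m}&=-my^{-m-1}\lop y-m(m+1)y^{-m-2}y_s^2\\
&\ge m\big(1-4(m-1)a^2\big)y^{-m-1}\ge m\,\frac{y^{-m}}{2y}.
\end{split}
\end{equation}
At the tip, $\lop$ acts on smooth even functions of $s$ as
$\partial_t-(q+3)\partial_s^2$, and the inequalities \eqref{sub} and
\eqref{super} hold there by continuity.

Let $B>\max_\Gamma y^mz\ge0$, and suppose there is a first time at which
$y^mz=B$ at some point. This point is not on $\Gamma$. There $z-By^{-m}$
vanishes, has a spatial maximum, and has nonnegative time derivative. So
$\lop(z-By^{-m})\ge0$, whether or not the point is on the tip. Since $m>1$,
this contradicts \eqref{sub} and \eqref{super}. Hence
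$y^mz\le\max_\Gamma y^mz$ for as long as $a>0$ on $N$.

During that time $a^{-2}=1+\phi^2z\le1+Bt^{1-m}$. So there is no first
positive time at which $a$ vanishes somewhere on $N$, and all the estimates
hold on $[0,t_1]$. This proves Lemma \ref{barriers}.\qed

\end{document}
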